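\documentclass{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\di{\,\mathrm{d}}
\newcommand\dir{\,\mathrm{d}\rho}
\newcommand\nep{\mathrm{e}}
\newcommand\eps{\varepsilon}
\newcommand\fg{\mathfrak g}
\newcommand\fn{\mathfrak n}
\newcommand\MH{\mathcal M}
\newcommand\MP{\widetilde{\mathcal M}}
\newcommand\CZ{Calder\'on--Zygmund }
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Heat maximal function on amenable Lie groups]
{Heat maximal function and atomic decomposition\\ on amenable Lie groups}
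\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected, noncompact Lie group with a right Haar measure and an arbitrary left-invariant sub-Laplacian. We consider the Hardy space $H^1$ whose atoms are supported in sets whose measure grows by a bounded factor when they are thickened by a fixed fraction of their diameter. We prove that the heat maximal function characterizes $H^1$ if and only if $G$ is amenable, and that the same holds for the Poisson maximal function. For $G=\RR^2\rtimes\RR^+$, Sj\"ogren and Vallarino had shown that a smaller atomic space is strictly contained in the maximal Hardy space.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected, noncompact Lie group with identity $e$ and Lie algebra $\fg$. We fix a right Haar measure $\rho$, to which all Lebesgue spaces will refer. Let $X_1,\dots,X_q$ be left-invariant vector fields which generate $\fg$, and let $d$ be the associated Carnot--Carath\'eodory metric. This metric is left invariant and geodesic, and its closed balls are compact. We write $|x|=d(x,e)$ and $B_r=\{x:|x|<r\}$, so that the $r$-neighbourhood of a set $R$ is $RB_r$. Recall that $G$ is amenable precisely when its quotient by its radical is compact. In particular, every solvable group is amenable.

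The measure of $B_r$ may grow exponentially, and then large balls are not suitable supports for atoms. We use the following sets instead.

\begin{definition}\label{CZsets}
Let $K\geq1$. A Borel set $R$ of positive measure is a \emph{\CZ set with constant $K$} if, for some $r>0$,
\begin{equation}\label{CZ}
\diam R\leq Kr\qquad\text{and}\qquad \rho(RB_r)\leq K\rho(R).
\end{equation}
\end{definition}

These two conditions come from the work of W.~Hebisch and T.~Steger \cite{HS}, and in \cite{H} such sets are called doubling sets. They form a left-invariant family. No shape is prescribed, and $R$ need not be connected. An \emph{atom} is a function $A$ which vanishes outside such a set $R$ and satisfies
$$
\|A\|_\infty\leq\rho(R)^{-1}\qquad\text{and}\qquad\int A\dir=0.
$$

\begin{definition}
The Banach space $H^1_K\subset L^1$ consists of the sums $f=\sum_j\lambda_jA_j$, with atoms $A_j$ and $\sum_j|\lambda_j|<\infty$. The norm of $f$ is the infimum of $\sum_j|\lambda_j|$ over these representations.
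\end{definition}

The sub-Laplacian $\Delta=-(X_1^2+\dots+X_q^2)$ defines a nonnegative selfadjoint operator on $L^2$. Let $P_t=\nep^{-t\Delta}$ and $Q_t=\nep^{-t\sqrt\Delta}$. The heat and Poisson maximal functions are
$$
\MH f=\sup_{t>0}|P_tf|\qquad\text{and}\qquad \MP f=\sup_{t>0}|Q_tf|.
$$
By subordination, $\MP f\leq\MH f$.

P.~Sj\"ogren and M.~Vallarino \cite{SV} studied the distinguished Laplacian on the group $\RR^2\rtimes\RR^+$, together with the Hardy space of \cite{V}, whose atoms are supported in certain parallelepipeds satisfying \eqref{CZ}. They proved that $\MH$ maps this space into $L^1$, but that there are functions $f\in L^1$ outside it for which $\MH f\in L^1$. We determine all the functions with integrable maximal function, on every amenable group and for every sub-Laplacian.

\begin{theorem}\label{main}
There exists $K_0$, depending only on $G$ and the $X_i$, such that the following hold for every $K\geq K_0$.
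\begin{itemize}
\item[(i)] If $G$ is amenable, then $\|\MH f\|_1\leq C\|f\|_{H^1_K}$ for all $f\in H^1_K$.
\item[(ii)] If $G$ is amenable, $f\in L^1$ and $\MP f\in L^1$, then $f\in H^1_K$ and
$$
\|f\|_{H^1_K}\leq C\|\MP f\|_1\leq C\|\MH f\|_1 .
$$
\item[(iii)] If $G$ is not amenable, there is an atom $A$ for which neither $\MP A$ nor $\MH A$ is integrable.
\end{itemize}
\end{theorem}

Thus the equalities
$$
H^1_K=\{f\in L^1:\MH f\in L^1\}=\{f\in L^1:\MP f\in L^1\}
$$
hold if and only if $G$ is amenable. They hold, for instance, on $ax+b$ groups, Damek--Ricci spaces, Iwasawa $NA$ groups of any rank, and unimodular solvable groups of exponential growth. On an amenable group it also follows that $H^1_K$ does not depend on $K\geq K_0$. Moreover, the maximal Hardy space depends on $\Delta$ only through the linear span of the $X_i$, since this span determines $d$ up to bi-Lipschitz equivalence.

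\begin{remark}
The atoms that are missing in \cite{SV} are easy to exhibit. In $\RR^2\rtimes\RR^+$, with coordinates $(x_1,x_2,a)$, let $r\geq1$ and
$$
R=[-\nep^{2r}/2,\nep^{2r}/2]^2\times[\nep^{-r},\nep^r],\qquad R'=(\nep^{3r},0,1)\cdot R .
$$
Both sets are among the parallelepipeds of \cite{SV}, and their distance is at most $Cr$. Hence $R\cup R'$ satisfies \eqref{CZ} uniformly in $r$, and $A=(\chi_{R'}-\chi_R)/(2\rho(R))$ is an atom in our sense. On the other hand, $\int A\log|x_1|\dir\geq r/2$. Since $\log|x_1|$ belongs to the dual of the Hardy space used there \cite[Section 4]{SV}, the norm of $A$ in that space is at least $cr$.
\end{remark}

In $\RR^n$, the maximal theory of Hardy spaces is due to C.~Fefferman and E.M.~Stein \cite{FS}. Atomic and maximal Hardy spaces are also known to agree on homogeneous groups \cite{FoS} and on doubling spaces with a reverse doubling property \cite{GLY}, a class which contains the noncompact Lie groups of polynomial growth. X.~Tolsa \cite{To} obtained a grand maximal characterization for nondoubling measures of polynomial growth in $\RR^n$. The new case of Theorem \ref{main} is therefore that of exponential growth.

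In that case, the results on characterization which followed \cite{SV} have been negative. F.~Santagati \cite{Sa} proved analogues of \cite{SV} on homogeneous trees with flow measures, and in \cite{SV2} the Riesz transforms were shown not to characterize the space of \cite{V}. For flow trees, it is asked in \cite{MSTV} whether a better adapted Hardy space can be defined. On the positive side, Hebisch \cite{H} constructed \CZ decompositions on all connected amenable Lie groups, and R.~Tessera \cite{Te} showed that these groups have controlled F{\o}lner pairs. We shall use Tessera's theorem.

The proof in \cite{SV} rests on an explicit formula for the heat kernel. In Section \ref{heat} we replace it by a H\"older estimate in total variation, valid for all times on every amenable group. The corresponding Lipschitz estimate is known for particular operators, for example those in \cite{HS,MOV}. Part (i) then follows quickly. For part (ii) we compare $\MP f$ with the maximal function of a martingale, apply the martingale $H^1$--$BMO$ inequality, and absorb the errors.

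\bigskip

The letters $C$ and $c$ stand for positive constants, not always the same, which may depend on $G$, the $X_i$ and $K$. We write $a\lesssim b$ for $a\leq Cb$, and $a\sim b$ when also $b\lesssim a$. It is enough to consider real-valued functions.

\section{The heat kernel}\label{heat}

Let $\nu$ be a real measure on $G$ with finite total variation $\|\nu\|$, and let $\check\nu$ be its image under inversion. The operator
$$
T_\nu f(x)=\int f(xy)\di\nu(y)
$$
has norm at most $\|\nu\|$ on every $L^p$, $1\leq p\leq\infty$. Further, $T_\nu T_{\nu'}=T_{\nu*\nu'}$ and $T_\nu^*=T_{\check\nu}$. We denote by $\delta_x$ the unit mass at $x$, and by $m$ the homomorphism for which $\rho(xE)=m(x)\rho(E)$.

There is a $D$ such that $\rho(B_r)\sim r^D$ for $r\leq1$. For $r\geq1$ there are two possibilities \cite{Gu,J}. Either $G$ has polynomial growth, and then $\rho(B_r)\sim r^{D'}$ for some $D'$ and $m\equiv1$. Or $\nep^{cr}\lesssim\rho(B_r)\lesssim\nep^{Cr}$, and then some $\Ad(x)$ has an eigenvalue off the unit circle.

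One has $P_t=T_{\mu_t}$, where $\mu_t=p_t\,\rho$ is a probability measure with $\check\mu_t=\mu_t$. It is the law at time $t$ of the diffusion $(\beta_t)$ with generator $-\Delta$ started at $e$. The kernel $p_t(x)$ is smooth in $(t,x)$, and by \cite{VSC,ER}
\begin{equation}\label{gauss}
p_t(x)+\sqrt t\,|X_ip_t(x)|\lesssim t^{-D/2}\,\nep^{Ct}\,\nep^{-c|x|^2/t},\qquad t>0.
\end{equation}
For groups of polynomial growth, including compact groups, the factor $t^{-D/2}\nep^{Ct}$ can be replaced by $\rho(B_{\sqrt t})^{-1}$; see \cite{SC}. The Poisson semigroup is given by $Q_s=T_{\pi_s}$, where
\begin{equation}\label{sub}
\pi_s=\frac1{2\sqrt\pi}\int_0^\infty\mu_{s^2u}\,u^{-3/2}\,\nep^{-1/(4u)}\di u .
\end{equation}
Since $\rho(G)=\infty$, the operator $\Delta$ is injective on $L^2$, and $P_t\to0$ strongly on $L^2$ as $t\to\infty$. As $p_1\in L^2$, we get for every bounded $h$ with compact support
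\begin{equation}\label{decay}
\lim_{t\to\infty}P_th(x)=\lim_{t\to\infty}Q_th(x)=0\qquad\forall x\in G.
\end{equation}

The regularity of the heat kernel will be measured by
$$
\omega(r,t)=\sup_{|x|\leq r}\|\delta_x*\mu_t-\mu_t\|=\sup_{|x|\leq r}\|\mu_t*\delta_x-\mu_t\|.
$$
This quantity is nonincreasing in $t$ and subadditive in $r$, and it is bounded by $r\sum_i\|X_ip_t\|_1$. Thus
\begin{equation}\label{local}
\omega(r,t)\lesssim r/\sqrt{\min(t,1)},
\end{equation}
and $\omega(r,t)\lesssim r/\sqrt t$ for all $t$ if the growth is polynomial.

\emph{From now until the end of Section \ref{converse}, the group $G$ is amenable.} Tessera's theorem \cite[Section 5]{Te} provides, for $n=1,2,\dots$, nonempty compact sets $E_n$ and $E_n'$ such that $\overline{B_n}E_n\subset E_n'\subset B_{Cn}$ and the left Haar measure of $E_n'$ is at most $C$ times that of $E_n$. We invert and translate these sets, and use closed balls at small scales. This gives a constant $\kappa\geq2$ and, for each $r>0$, a compact set $F_r\ni e$ such that the open set $R_r=F_rB_{2r}$ satisfies
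\begin{equation}\label{folner}
B_{2r}\subset R_r\subset B_{\kappa r},\qquad \rho(R_rB_r)\leq\kappa\,\rho(F_r).
\end{equation}
We also set
\begin{equation}\label{bump}
u_r=\big(1-d(\cdot,F_r)/r\big)_+ .
\end{equation}

The argument in the first lemma is known from random walks on discrete groups; see \cite{PZ}.

\begin{lemma}\label{diffusive}
For all $r,t>0$ one has $\PP(\sup_{s\leq t}|\beta_s|>r)\lesssim t/r^2$. In particular, $\int|y|\di\mu_t(y)\lesssim\sqrt t$.
\end{lemma}

\begin{proof}
The Lipschitz function $u_r$ has compact support in $R_r$, and $\sum_i\|X_iu_r\|_2^2\leq\kappa r^{-2}\|u_r\|_2^2$. Hence the semigroup of the diffusion killed on leaving $R_r$ has norm at least $\nep^{-\kappa t/r^2}$ on $L^2$. By symmetry and interpolation, the same lower bound holds on $L^\infty$. The norm on $L^\infty$ is the essential supremum, over starting points in $R_r$, of the probability of survival until time $t$. Left invariance now gives
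$$
\PP\Big(\sup_{s\leq t}|\beta_s|\leq2\kappa r\Big)\geq\nep^{-\kappa t/r^2}\geq1-\kappa t/r^2. \qedhere
$$
\end{proof}

The main result of this section is the following.

\begin{proposition}\label{holder}
There is a $\theta\in(0,1/2]$ such that $\omega(r,t)\lesssim(r/\sqrt t)^\theta$ for all $r,t>0$.
\end{proposition}

The proof is by induction on $\dim G$, and we first choose the ideal to be factored out. In an irreducible real representation of $G$ of finite dimension, the image of $\fg$ is reductive. Its semisimple part is compact by amenability, and its centre lies in a copy of $\RR$ or $\mathbb C$ by Schur's lemma. Hence there are a Euclidean norm and a continuous homomorphism $\alpha:G\to\RR$ such that
$$
\|x\cdot v\|=\nep^{\alpha(x)}\|v\|.
$$
We call $\alpha$ the weight of the representation. The weights of an ideal of $\fg$ are those of its composition factors under the action $x\cdot w=\Ad(x)w$.

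Suppose that $G$ is simply connected and of exponential growth. Then $\fg$ has a nonzero weight. Let $W$ be an ideal of least dimension having a nonzero weight, and let $W_0$ be maximal among the ideals of $\fg$ properly contained in $W$. All weights of $W_0$ vanish, and $V=W/W_0$ is irreducible with a weight $\alpha\neq0$. We fix a Euclidean norm on $\fg$ and put $n=\dim W_0$ and
$$
\fn=\{Z\in\fg:[Z,W]\subset W_0,\ [Z,W_0]=0\}.
$$

\begin{lemma}\label{algebra}
The ideal $W$ is abelian, and $[\fn,W]=W_0$. The exponential map identifies $W$ with a closed normal subgroup of $G$. For $x\in G$ and $w\in W$,
\begin{equation}\label{distortion}
\|\Ad(x)|_{W_0}\|\lesssim(1+|x|)^n,\qquad \|w\|\lesssim\nep^{C|\exp w|}.
\end{equation}
\end{lemma}

\begin{proof}
An ideal of $\fg$ contained in $W$ but not in $W_0$ has $V$ as a quotient, and so equals $W$.

Choose $a\in G$ with $\alpha(a)=1$. Write $\fg=\bigoplus_s\fg_s$, where $\fg_s$ is the spectral subspace of $\Ad(a)$ for the eigenvalues of modulus $\nep^s$. Then $[\fg_s,\fg_{s'}]\subset\fg_{s+s'}$ and $W=W_0\oplus W_1$, where $W_0=W\cap\fg_0$ and $W_1=W\cap\fg_1$. We have $[W_1,W_0]\subset W_0\cap\fg_1=0$ and $[W_1,W_1]\subset W\cap\fg_2=0$. The centre of $W$ is thus an ideal of $\fg$ containing $W_1$, so it equals $W$.

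In the same way, $\fg_s\subset\fn$ for $s\neq0$, while $[\fg_0,W_1]\subset W_1$. Since $\fn$ is an ideal, so is $W_1+[\fn,W]$. It therefore equals $W$, which means that $[\fn,W]=W_0$.

In a suitable basis of $W_0$, all the $\Ad(x)$ are block triangular with orthogonal diagonal blocks. Writing $x$ as a product of at most $1+|x|$ elements of $\overline{B_1}$ gives the first estimate. By Ado's theorem \cite[Ch.~I, \S7.3]{B}, $\fg$ has a faithful representation $\sigma$ in which the abelian ideal $W$ acts nilpotently. It integrates to a representation of $G$ whose norm at $x$ is at most $\nep^{C|x|}$. Finally, $\sigma(w)$ is a fixed polynomial in the matrix $\exp\sigma(w)$. This proves the second estimate, and shows that $\exp|_W$ is injective and proper.
\end{proof}

Let $U=W_0$ if $W_0\neq0$, and $U=W$ otherwise. We show that $\mu_t$ is almost invariant under exponentially large elements of $U$.

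\begin{lemma}\label{smoothing}
For every $\eps>0$ there exist $L$ and $\ell_0$ such that
$$
\|\delta_{\exp w}*\mu_{L\ell^2}-\mu_{L\ell^2}\|\leq\eps
$$
whenever $\ell\geq\ell_0$, $w\in U$ and $\|w\|\leq\nep^{\ell/2}$.
\end{lemma}

\begin{proof}
It suffices to obtain the bound $C\eps$. Let $\ell\geq1$. Constants which depend on $\eps$ will be written $C_\eps$ and $c_\eps$, and laws are compared in total variation.

{\bf Step 1.} The process $\alpha(\beta_t)$ is a real Brownian motion, nondegenerate because the $X_i$ generate $\fg$. Starting at time $0$, we cut off $4n+2$ consecutive pieces of the path $\beta$, with increments
$$
\xi_0,\ \eta_0,\quad \xi_1',\ \zeta_1,\ \xi_1,\ \eta_1,\quad\dots,\quad \xi_n',\ \zeta_n,\ \xi_n,\ \eta_n .
$$
Here the increment over $[s,s']$ is $\beta_s^{-1}\beta_{s'}$. The pieces $\eta_j$ and $\zeta_j$ last one unit of time. A piece $\xi_j$ ends when $\alpha(\beta)$ has increased by $\ell$, and a piece $\xi_j'$ when it has decreased by $\ell$. The pieces are independent, by the strong Markov property, and their total duration $\tau$ is determined by the pieces $\xi_j$ and $\xi_j'$. Brownian scaling gives an $L=L(\eps)$ such that $\PP(\tau>t)\leq\eps$ for $t=L\ell^2$.

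Let $\xi_*$ have conditional law $\mu_{(t-\tau)_+}$, given all the pieces. Then the law of $\beta_\tau\xi_*$ is within $2\eps$ of $\mu_t$. The $\eta_j$ and $\zeta_j$ have law $\mu_1$, and they are independent of each other and of the family formed by the $\xi_j$, $\xi_j'$ and $\xi_*$.

Take further independent variables $Z_1,\dots,Z_n$, uniformly distributed in a ball of $\fn$ centred at $0$. Its radius, depending only on $\eps$, is chosen so small that the law of $\exp(Z_j)\zeta_j$ is within $\eps$ of $\mu_1$. Define
$$
h_0=\xi_0,\qquad k_j=h_{j-1}\eta_{j-1}\xi_j',\qquad h_j=k_j\exp(Z_j)\zeta_j\xi_j,\qquad \Xi=h_n\eta_n\xi_* .
$$
The law of $\Xi$ is within $C\eps$ of $\mu_t$. By Lemma \ref{diffusive}, with probability at least $1-C\eps$,
\begin{equation}\label{good}
|\eta_j|,\,|\zeta_j|\leq C_\eps\qquad\text{and}\qquad|\xi_j|,\,|\xi_j'|\leq C_\eps\ell\qquad\text{for all }j.
\end{equation}

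{\bf Step 2.} We claim that, with probability at least $1-C\eps$, one can write
\begin{equation}\label{solve}
w=\sum_{j=0}^nh_j\cdot w_j,\qquad w_j\in W,\qquad\|w_j\|\leq C_\eps\,\ell^n\nep^{-\ell}\|w\| .
\end{equation}
If $n=0$, take $w_0=h_0^{-1}\cdot w$. Assume $n\geq1$, so that $w\in W_0$, and fix values of the increments satisfying \eqref{good}.

Let $S:V\to W$ be a linear section of the quotient map. For $x\in G$, the formula $S_xy=x\cdot S(x^{-1}\cdot y)$ defines another section. Take auxiliary independent vectors $y_1,\dots,y_n$, uniformly distributed in the unit ball of $V$, and put
$$
v_j=(S_{h_j}-S_{h_{j-1}})(k_j\cdot y_j)\in W_0 .
$$
Both $\alpha(h_j^{-1}k_j)$ and $\alpha(h_{j-1}^{-1}k_j)$ are at most $C_\eps-\ell$. Therefore
\begin{equation}\label{vj}
v_j=h_j\cdot a_j-h_{j-1}\cdot b_j,\qquad a_j,b_j\in W,\qquad\|a_j\|,\,\|b_j\|\leq C_\eps\nep^{-\ell}.
\end{equation}
For $Z\in\fn$, the element $\exp Z$ acts trivially on $W_0$ and on $V$, and $S_{\exp(Z)x}y=S_xy+[Z,Sy]$. Hence
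$$
v_j=k_j\cdot\big(A_jy_j+[Z_j,Sy_j]\big),\qquad A_j=S_{\zeta_j\xi_j}-S_{(\eta_{j-1}\xi_j')^{-1}} .
$$
Neither $A_j:V\to W_0$ nor $\Ad(k_j)|_{W_0}$ depends on any $Z_i$. So $v_j$ is a function of $(Z_j,y_j)$ alone, and the $v_j$ are independent.

Let $\lambda$ be a linear functional of norm $1$ on $W_0$. Then $\lambda(v_j)$ is a polynomial of degree two in $(Z_j,y_j)$, with quadratic part $\lambda(k_j\cdot[Z_j,Sy_j])$. The vectors $[Z,Sy]$ span $W_0$ and $|k_j|\leq C_\eps\ell$, so by \eqref{distortion} this polynomial has a coefficient of size at least $c_\eps\ell^{-n}$. Now the measure of $\{|p|\leq u\}$ in a fixed ball tends to $0$ with $u$, uniformly over the compact set of polynomials $p$ of degree at most two and norm $1$. With a smaller $c_\eps$, we conclude that
$$
\PP\big(|\lambda(v_j)|\leq c_\eps\ell^{-n}\big)\leq\eps .
$$

As in the smoothed analysis of matrices \cite{SST}, we apply this conditionally on $(v_i)_{i\neq j}$, with a functional $\lambda=\lambda_j$ vanishing on these $n-1$ vectors. With probability at least $1-n\eps$, we get $|\lambda_j(v_j)|>c_\eps\ell^{-n}$ for all $j$. The $v_j$ then form a basis of $W_0$, and $w=\sum_j\lambda_j(w)\lambda_j(v_j)^{-1}v_j$. Together with \eqref{vj}, this proves the claim.

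{\bf Step 3.} Let $(w_0,\dots,w_n)\in W^{n+1}$ be the solution of $\sum_jh_j\cdot w_j=w$ of least Euclidean norm, provided there is a solution of norm at most $\nep^{-\ell/4}$. Otherwise let all $w_j=0$. Replacing each $\eta_j$ by $\exp(w_j)\eta_j$ changes $\Xi$ into
$$
\Xi'=\exp\Big(\sum_jh_j\cdot w_j\Big)\,\Xi .
$$
For large $\ell$, Step 2 shows that $\Xi'=\exp(w)\,\Xi$ with probability at least $1-C\eps$.

Condition now on the cosets $\bar\eta_j=\exp(W)\eta_j$ and on all the variables other than the $\eta_j$. Since $W$ is abelian, this determines the maps $\Ad(h_j)|_W$, and hence the $w_j$. The $\eta_j$ remain independent. The conditional law of $\eta_j$ has a density $q_{\bar\eta_j}$ on its coset, which we identify with $W$. The laws of $\Xi$ and $\Xi'$ thus differ by at most
$$
(n+1)\,\EE\sup_{\|v\|\leq\nep^{-\ell/4}}\|q_{\bar\eta_0}(\cdot+v)-q_{\bar\eta_0}\|_{L^1(W)} .
$$
The law of $\eta_0$ is $\mu_1$ for every $\ell$, so this tends to $0$ as $\ell\to\infty$, by dominated convergence. For large $\ell$, the laws of $\Xi$ and $\exp(w)\,\Xi$ are therefore within $C\eps$, and the lemma follows from Step 1.
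\end{proof}

\begin{proof}[Proof of Proposition \ref{holder}]
We first show that
\begin{equation}\label{qual}
\lim_{L\to\infty}\,\sup_{r\geq1}\,\omega(r,Lr^2)=0 .
\end{equation}
We use induction on the dimension, allowing also compact groups. The covering map from the universal cover of $G$ sends heat measures to heat measures, and every point has a lift of the same length. We may thus assume that $G$ is simply connected. The case of polynomial growth was settled after \eqref{local}. In the remaining case, the induction hypothesis applies to $G/\exp U$, with the projections of the $X_i$.

Let $\eps>0$, $r\geq1$ and $|x|\leq r$. For $s=L_1r^2$ with $L_1=L_1(\eps)$ large, the projections of $\delta_x*\mu_s$ and $\mu_s$ to the quotient differ by at most $\eps$. Lifting a maximal coupling of these projections, we obtain random points $Y$ and $Y'$, with laws $\delta_x*\mu_s$ and $\mu_s$, such that $Y^{-1}Y'\in\exp U$ with probability at least $1-\eps$. By Lemma \ref{diffusive} and \eqref{distortion}, with probability at least $1-2\eps$ we even have $Y^{-1}Y'=\exp w$ with $w\in U$ and $\|w\|\leq\nep^{C_\eps r}$. Apply Lemma \ref{smoothing} with $\ell=\max(2C_\eps,\ell_0)\,r$ and $t=L\ell^2$. It gives
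$$
\|\delta_x*\mu_{s+t}-\mu_{s+t}\|\leq\EE\,\|\delta_Y*\mu_t-\delta_{Y'}*\mu_t\|\leq5\eps .
$$
As $(s+t)/r^2$ depends only on $\eps$, \eqref{qual} follows.

The supremum in \eqref{qual} can be extended to all $r>0$. Indeed, \eqref{local} gives $\omega(r,Lr^2)\lesssim L^{-1/2}+\eps$ for $r\leq\eps$, and $\omega(r,Lr^2)\leq\omega(1,L\eps^2)$ for $\eps<r<1$.

Fix $L$ such that $\omega(r,Lr^2)\leq1/4$ for all $r$. For $|x|\leq r$, the measure $\nu=\delta_x*\mu_{Lr^2}-\mu_{Lr^2}$ satisfies $\nu(G)=0$, $\|\nu\|\leq1/4$ and $\int|y|\di|\nu|(y)\lesssim r$. By subadditivity,
$$
\|\nu*\mu_t\|\leq\int\omega(|y|,t)\di|\nu|(y)\leq\omega(br,t)\int\Big(1+\frac{|y|}{br}\Big)\di|\nu|(y)\leq\frac12\,\omega(br,t),
$$
if the constant $b\geq4$ is large enough. Thus $\omega(r,t+Lr^2)\leq\omega(br,t)/2$. Iterating, we get $\omega(r,2Lb^{2k}r^2)\leq2^{1-k}$ for $k=0,1,\dots$. This is the proposition, with $\theta=\log2/\log b$.
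\end{proof}

Regularity in time follows by the classical argument behind Marchaud's inequality.

\begin{lemma}\label{time}
For all $s,t>0$ and $f\in L^1$,
$$
\|P_{t+s}-P_t\|_{L^1\to L^1}\lesssim s/t\qquad\text{and}\qquad\Big\|\sup_{t\leq u\leq2t}|P_uf|\Big\|_1\lesssim\|P_{t/2}f\|_1 .
$$
\end{lemma}

\begin{proof}
Let $a(\sigma)=\sup_t\|(I-P_{\sigma t})P_t\|_{L^1\to L^1}\leq2$. By Proposition \ref{holder} and Lemma \ref{diffusive},
$$
a(\sigma)\leq\sup_t\int\omega(|y|,t)\di\mu_{\sigma t}(y)\lesssim\sigma^{\theta/2}.
$$
The identity $2(I-P_s)=(I-P_{2s})+(I-P_s)^2$ implies $2a(\sigma)\leq a(2\sigma)+a(2\sigma)^2$. For $\sigma\leq1$, choose $k$ with $1<2^k\sigma\leq2$. Then
$$
\frac{a(\sigma)}\sigma\leq\frac{a(2^k\sigma)}{2^k\sigma}\prod_{j=1}^k\big(1+a(2^j\sigma)\big)\lesssim1,
$$
which proves the first estimate. For any partition $t=t_0<\dots<t_k=2t$ it follows that
$$
\Big\|\max_j|P_{t_j}f|\Big\|_1\leq\|P_tf\|_1+\sum_j\|(P_{t_{j+1}}-P_{t_j})f\|_1\lesssim\|P_{t/2}f\|_1 .
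$$
Since $P_uf(x)$ is continuous in $u>0$, monotone convergence gives the second estimate.
\end{proof}

\section{Proof of part (i) of Theorem \ref{main}}

\begin{proposition}\label{uniform}
Every atom $A$ satisfies $\|\MH A\|_1\leq C$.
\end{proposition}

\begin{proof}
Let $A$ be associated with the set $R$, and let $r$ be as in \eqref{CZ}. By Lemma \ref{diffusive}, there is a time $t_0=cr^2$ such that $\mu_s(B_r)\geq1/2$ for $s\leq t_0$. For these $s$ we have $P_s\chi_{RB_r}\geq1/2$ in $R$, so that $|A|\leq2\rho(R)^{-1}P_s\chi_{RB_r}$. Take $s=t_0-t$ and apply $P_t$, to get
$$
\sup_{t\leq t_0}|P_tA|\leq2\rho(R)^{-1}P_{t_0}\chi_{RB_r}.
$$
The right-hand side has integral at most $2K$.

For larger times we use the cancellation. If $\|h\|_\infty\leq1$, the oscillation of $P_th$ in $R$ is at most $\omega(Kr,t)$. By duality, $\|P_tA\|_1\leq\omega(Kr,t)$. Lemma \ref{time} and Proposition \ref{holder} now give
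$$
\Big\|\sup_{t\geq t_0}|P_tA|\Big\|_1\lesssim\sum_{j\geq0}\omega(Kr,2^{j-1}t_0)\lesssim\sum_{j\geq0}2^{-j\theta/2}\lesssim1. \qedhere
$$
\end{proof}

If $f=\sum_j\lambda_jA_j$ is an atomic decomposition, then $P_tf=\sum_j\lambda_jP_tA_j$ pointwise, because $p_t$ is bounded. Thus $\MH f\leq\sum_j|\lambda_j|\MH A_j$, and part (i) follows. Notice that it holds for every $K$.

\section{Proof of part (ii) of Theorem \ref{main}}\label{converse}

We write $H^1=H^1_K$ and assume $K\geq2\kappa$, so that all the $xR_r$ are \CZ sets. The mean of a function $g$ in a set $R$ is denoted by $g_R$, and
$$
\|g\|_{BMO}=\sup_R\frac1{\rho(R)}\int_R|g-g_R|\dir,
$$
where $R$ runs over all \CZ sets with constant $K$. After three lemmas, we prove the inequality in (ii) for $f\in H^1$. This restriction is removed at the end.

\begin{lemma}\label{dual}
If $f$ is a finite linear combination of atoms, then
$$
\|f\|_{H^1}\lesssim\sup\Big\{\Big|\int fg\dir\Big|:g\in L^\infty,\ \|g\|_{BMO}\leq1\Big\}.
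$$
\end{lemma}

\begin{proof}
Choose a functional $\Lambda$ of norm $1$ on $H^1$ with $\Lambda(f)=\|f\|_{H^1}$. Since $d$ is geodesic, a ball of radius $r\leq2j$ in the metric space $\overline{B_j}$ has measure comparable to $r^D$, with constants depending on $j$. So $\overline{B_j}$ is a space of homogeneous type. Its atoms of integral zero, in the sense of \cite{CW}, form a bounded subset of $H^1$, by \eqref{folner}.

The duality theorem \cite[Theorem B]{CW} therefore shows that $\Lambda$ is given by an integrable function, on bounded functions of integral zero supported in $\overline{B_j}$. For different $j$ these functions agree up to constants, and they yield one $g\in L^1_{\rm loc}$ which represents $\Lambda$ on all atoms. Testing on atoms gives $\|g\|_{BMO}\leq2$. The truncations $g_k$ of $g$ at the levels $\pm k$ satisfy $\|g_k\|_{BMO}\leq4$ and $\int fg_k\dir\to\Lambda(f)$.
\end{proof}

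The next lemma is where disconnected \CZ sets are needed.

\begin{lemma}\label{means}
If $K$ is large enough, then for $x,y\in G$ and $0<s\leq r$
$$
|g_{xR_r}-g_{yR_s}|\lesssim\Big(1+\log\frac rs+\frac{d(x,y)}r\Big)\|g\|_{BMO}.
$$
\end{lemma}

\begin{proof}
By chaining and left invariance, we may assume $r\leq2s$, $x=e$ and $|y|\leq r$. Call the two sets $R$ and $R'$, in such an order that $\rho(R)\leq\rho(R')$. They lie in $B_{2\kappa s}$, and each of them satisfies
\begin{equation}\label{thick}
\rho(EB_s)\leq\kappa\rho(E).
\end{equation}
If two sets $E,E'\subset B_{Cs}$ satisfy \eqref{thick}, their union is a \CZ set for $K\geq2\max(C,\kappa)$. If in addition $\rho(E)\sim\rho(E')$, it follows that
\begin{equation}\label{compare}
|g_E-g_{E'}|\lesssim\|g\|_{BMO}.
\end{equation}

Let $n$ be the integer part of $\rho(R')/\rho(R)$. Observe that $\rho(R)\geq\min(1,m(y))\rho(B_s)$. If $s\leq1$ or $G$ has polynomial growth, then $n\lesssim1$, and \eqref{compare} applies to $R$ and $R'$. Assume therefore that $s>1$ and that the growth is exponential. Then $n\lesssim\nep^{Cs}$.

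Let $G_0=\ker m$. We claim that $\rho((G_0\cap B_u)B_1)\gtrsim\nep^{cu}$ for $u\geq1$. This is clear if $G_0=G$. Otherwise $m(\exp X_i)\neq1$ for some $i$, and each point of $B_u$ can be written $z\exp(vX_i)$ with $|v|\lesssim u$ and $z\in G_0\cap B_{Cu}$. So $B_u$ is covered by at most $Cu$ right translates of $(G_0\cap B_{Cu})B_1$, and the claim follows.

A maximal $4\kappa s$-separated subset of $G_0\cap B_u$ thus has at least $c\,\nep^{cu}/\rho(B_{4\kappa s+1})$ points. Taking $u=Cs$ with $C$ large, we find $n$ such points $z_1,\dots,z_n$. The sets $z_iR$ are disjoint, have measure $\rho(R)$ and satisfy \eqref{thick}. Their union $E$ also satisfies \eqref{thick}, and $\rho(E)\sim\rho(R')$. Now \eqref{compare} applies to each pair $R$, $z_iR$ and to the pair $E$, $R'$. Since $g_E$ is the average of the $g_{z_iR}$, the proof is complete.
\end{proof}

From now on $K$ is fixed and so large that Lemma \ref{means} holds. For a parameter $N\geq2$, we put $r_k=N^{-2k}$, $k\in\mathbb Z$. The constants below will not depend on $N$.

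\begin{lemma}\label{errors}
Let $\gamma,\eps>0$. Suppose that $\nu_k$, $k\in\mathbb Z$, are real measures such that $\nu_k(G)=0$ and
$$
\int\Big(1+\frac{|y|}{r_k}\Big)^\gamma\di|\nu_k|(y)\leq\eps,\qquad\|\nu_k*\delta_y-\nu_k\|\leq\eps\Big(\frac{|y|}{r_k}\Big)^\gamma\quad\forall y\in G.
$$
Then $\|\sup_k|T_{\nu_k}f|\,\|_1\leq C_\gamma\,\eps\,\|f\|_{H^1}$ for all $f\in H^1$.
\end{lemma}

\begin{proof}
Write $T_k=T_{\nu_k}$. For $j\leq k$,
$$
\|T_jT_k^*\|_{L^2\to L^2}\leq\|\nu_j*\check\nu_k\|\leq\int\|\nu_j*\delta_{y^{-1}}-\nu_j\|\di|\nu_k|(y)\leq\eps^2(r_k/r_j)^\gamma .
$$
Schur's test, applied to the operator matrix $(T_jT_k^*)$, gives $\sum_k\|T_kh\|_2^2\lesssim\eps^2\|h\|_2^2$.

It is enough to consider an atom $A$, with $R$ and $r$ as in \eqref{CZ}. By the Cauchy--Schwarz inequality,
$$
\int_{RB_r}\sup_k|T_kA|\dir\lesssim\eps\,\rho(RB_r)^{1/2}\|A\|_2\lesssim\eps .
$$
For $r_k\leq r$, the integral of $|T_kA|$ outside $RB_r$ is at most $|\nu_k|(G\setminus B_r)\leq\eps(r_k/r)^\gamma$. For $r_k>r$, we use duality as in Proposition \ref{uniform}. It shows that any real measure $\nu$ satisfies
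\begin{equation}\label{cancel}
\|T_\nu A\|_1\leq\sup_{|y|\leq Kr}\|\nu*\delta_y-\nu\|,
\end{equation}
so that $\|T_kA\|_1\leq\eps(Kr/r_k)^\gamma$. Summing the two geometric series proves the lemma.
\end{proof}

\begin{proposition}\label{apriori}
For all $f\in H^1$ one has $\|f\|_{H^1}\lesssim\|\MP f\|_1$.
\end{proposition}

\begin{proof}
Because of part (i), we may assume that $f$ is a finite linear combination of atoms. Let $N\geq2\kappa^2$.

{\bf Step 1.} We construct a random walk with rapidly decreasing steps. Let $\phi_k$ be the probability measure whose density is proportional to the function $u_{r_k}$ of \eqref{bump}. This density is at most $\rho(F_{r_k})^{-1}$, and \eqref{folner} implies
\begin{equation}\label{phi}
\|\phi_k*\delta_y-\phi_k\|\leq\kappa|y|/r_k\qquad\forall y\in G .
\end{equation}
Let $\xi_k$, $k\in\mathbb Z$, be independent with laws $\phi_k$. The product $\zeta_k=\xi_k\xi_{k+1}\cdots$ converges, and $|\zeta_k|\leq2\kappa r_k$. Its law $\psi_k$ satisfies $\psi_k=\phi_k*\psi_{k+1}$. Since $\xi_k\in F_{r_k}B_{r_k}$ and $|\zeta_{k+1}|<r_k$, we have $\zeta_k\in R_{r_k}\subset B_{\kappa r_k}$, and
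\begin{equation}\label{psi1}
\psi_k\leq\kappa\,\rho(R_{r_k})^{-1}\chi_{R_{r_k}}\,\rho .
\end{equation}
We also claim that
\begin{equation}\label{psi2}
\|\psi_k*\delta_y-\psi_k\|\leq2(|y|/r_{k+1})^{1/2}.
\end{equation}
Let $\sigma_i=\psi_i*\delta_y-\psi_i$, so that $\sigma_i=\phi_i*\sigma_{i+1}$. If $|y|\leq r_{i+1}$, then $\sigma_{i+1}$ is carried by $B_{2\kappa r_{i+1}}$ and has total mass zero. So \eqref{phi} gives
$$
\|\sigma_i\|\leq2\kappa^2N^{-2}\|\sigma_{i+1}\|\leq N^{-1}\|\sigma_{i+1}\|.
$$
When $r_{k+j+1}<|y|\leq r_{k+j}$ with $j\geq0$, it follows that $\|\sigma_k\|\leq2N^{-j}$, which implies \eqref{psi2}. For $|y|>r_k$ the claim is trivial.

Write $\Phi_k=T_{\phi_k}$ and $\Psi_k=T_{\psi_k}$. For $x\in G$, put $Y_k=x\zeta_k^{-1}$. Then $Y_{k+1}=Y_k\xi_k$ and $Y_k\to Y_\infty=x$ as $k\to\infty$. For any fixed $n$, right invariance of $\rho$ allows us to use $z=Y_n$ instead of $x$ as the variable of integration in expressions $\int\EE(\cdots)\dir$. For fixed $z$, the sequence $(Y_k)_{k\geq n}$ is a random walk started at $z$, with filtration $\mathcal F_k=\sigma(\xi_n,\dots,\xi_{k-1})$, and
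$$
\EE[h(Y_\infty)\mid\mathcal F_k]=\Psi_kh(Y_k),\qquad\EE[h(Y_{k+1})\mid\mathcal F_k]=\Phi_kh(Y_k).
$$
We shall compare both sides of the desired inequality with
$$
I=\int\EE\,\sup_{k\in\mathbb Z}|\Psi_kf(Y_k)|\dir(x).
$$

{\bf Step 2.} We show that
\begin{equation}\label{lower}
\|f\|_{H^1}\lesssim I\log N .
\end{equation}
Let $g\in L^\infty$ with $\|g\|_{BMO}\leq1$. For fixed $n$ and $z$, consider the bounded martingales $M_k=\Psi_kf(Y_k)$ and $M_k'=\Psi_kg(Y_k)$, $k\geq n$. The martingale inequalities of Fefferman, Davis and John--Nirenberg (see \cite{Ga}) give, with an absolute constant,
\begin{equation}\label{feff}
\big|\EE[M_\infty M'_\infty]-M_nM_n'\big|\lesssim\EE\sup_{k\geq n}|M_k|\;\sup_{k>n}\big\|\EE\big[|M_\infty'-M_{k-1}'|\bigm|\mathcal F_k\big]\big\|_\infty .
\end{equation}
Let $c_k$ be the mean of $g$ in $Y_kR_{r_k}$. From \eqref{psi1} we get $\EE[|M_\infty'-c_k|\mid\mathcal F_k]\leq\kappa$, and hence $|M_k'-c_k|\leq\kappa$. Since $d(Y_{k-1},Y_k)\leq\kappa r_{k-1}$, Lemma \ref{means} gives $|c_k-c_{k-1}|\lesssim\log N$. The last factor in \eqref{feff} is thus at most $C\log N$. Integrating in $z$, we obtain
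$$
\Big|\int fg\dir-\int\Psi_nf\,\Psi_ng\dir\Big|\lesssim I\log N .
$$
By \eqref{cancel} and \eqref{psi2}, $\|\Psi_nf\|_1\to0$ as $n\to-\infty$. Now \eqref{lower} follows from Lemma \ref{dual}.

{\bf Step 3.} Any nonnegative, bounded, adapted sequence $(Z_k)_{k>n}$ satisfies
\begin{equation}\label{lep}
\EE\sup_{k\geq n}\EE[Z_{k+1}\mid\mathcal F_k]\leq2\,\EE\sup_{k>n}Z_k .
\end{equation}
This is the maximal form of L\'epingle's inequality \cite{Le}. To see it, let $Z_k^*$ be the running maximum, with $Z_n^*=0$, and observe that
$$
\EE[Z_{k+1}\mid\mathcal F_k]\leq Z_k^*+\sum_{j\geq n}\EE[Z_{j+1}^*-Z_j^*\mid\mathcal F_j].
$$
We use the intermediate scales $s_k=r_k/N=Nr_{k+1}$ and take $Z_{k+1}=|Q_{s_k}f(Y_{k+1})|$. Integrating \eqref{lep} in $z$ and letting $n\to-\infty$, we get
$$
\int\EE\sup_k|\Phi_kQ_{s_k}f(Y_k)|\dir\leq2\int\EE\sup_k|Q_{s_k}f(Y_{k+1})|\dir .
$$
Define the random measures
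$$
\nu_k=\delta_{\zeta_k^{-1}}*(\psi_k-\phi_k*\pi_{s_k}),\qquad\nu_k'=\delta_{\zeta_{k+1}^{-1}}*\pi_{s_k}-\pi_{s_k}.
$$
They have total mass zero, and
\begin{align*}
\Psi_kf(Y_k)&=\Phi_kQ_{s_k}f(Y_k)+T_{\nu_k}f(x),\\
Q_{s_k}f(Y_{k+1})&=Q_{s_k}f(x)+T_{\nu_k'}f(x).
\end{align*}
Consequently,
\begin{equation}\label{upper}
I\leq2\|\MP f\|_1+\EE\Big\|\sup_k|T_{\nu_k}f|\Big\|_1+2\,\EE\Big\|\sup_k|T_{\nu_k'}f|\Big\|_1 .
\end{equation}

{\bf Step 4.} We verify that the last two terms are small. From \eqref{sub}, Lemma \ref{diffusive} and Proposition \ref{holder},
$$
\int|y|^{1/2}\di\pi_s(y)\lesssim s^{1/2},\qquad\|\delta_y*\pi_s-\pi_s\|+\|\pi_s*\delta_y-\pi_s\|\lesssim(|y|/s)^\theta .
$$
Hence $\|\nu_k'\|\lesssim(r_{k+1}/s_k)^\theta=N^{-\theta}$. By \eqref{phi},
$$
\|\nu_k\|=\|\phi_k*(\psi_{k+1}-\pi_{s_k})\|\lesssim\int(|y|/r_k)^{1/2}\di(\psi_{k+1}+\pi_{s_k})(y)\lesssim N^{-1/2}.
$$
Using also \eqref{psi2} and $\theta\leq1/2$, we see that $\nu=\nu_k$ and $\nu=\nu_k'$ both satisfy
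$$
\|\nu\|\lesssim N^{-\theta},\qquad\int\Big(1+\frac{|y|}{r_k}\Big)^{1/2}\di|\nu|(y)\lesssim1,\qquad\|\nu*\delta_y-\nu\|\lesssim N^{2\theta}\Big(\frac{|y|}{r_k}\Big)^\theta,
$$
with nonrandom constants. Let $\gamma=\theta/4$. The first two bounds and H\"older's inequality give $\int(1+|y|/r_k)^\gamma\di|\nu|(y)\lesssim N^{-\gamma}$. The geometric mean of the first and the third, with weights $3/4$ and $1/4$, gives $\|\nu*\delta_y-\nu\|\lesssim N^{-\gamma}(|y|/r_k)^\gamma$.

Lemma \ref{errors} therefore applies to both families, with $\eps=CN^{-\gamma}$. From \eqref{lower} and \eqref{upper} we conclude that
$$
\|f\|_{H^1}\leq C\log N\,\|\MP f\|_1+CN^{-\gamma}\log N\,\|f\|_{H^1}.
$$
It only remains to fix $N$ so large that $CN^{-\gamma}\log N\leq1/2$.
\end{proof}

\begin{proof}[End of the proof of part (ii)]
Let $\mathcal H=\{f\in L^1:\MP f\in L^1\}$, with the norm $\|\MP f\|_1\geq\|f\|_1$. By part (i) and Proposition \ref{apriori}, the Banach space $H^1$ is a closed subspace of $\mathcal H$, with an equivalent norm. We must show that it is dense.

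For $f\in L^1$ and $0<s<t$ we have
\begin{equation}\label{band}
\|\MH(P_s-P_t)f\|_1\lesssim\log(t/s)\,\|f\|_1 .
\end{equation}
Indeed, it suffices to consider $t\leq2s$. By Lemma \ref{time}, the left-hand side is then at most
$$
C\sum_{j\geq0}\|P_{2^{j-1}s}(I-P_{t-s})f\|_1\lesssim\frac{t-s}s\,\|f\|_1 .
$$

Let $h\in C_c(G)$ and $F=(P_s-P_t)h$. Then $\int F\dir=0$, and \eqref{gauss} gives $|F(x)|\lesssim\nep^{-c|x|^2}$, with constants depending on $h$, $s$ and $t$. For $j\geq1$ put $F_j=F\chi_{B_j\setminus B_{j-1}}-c_j\chi_{B_1}$, where $c_j$ is chosen so that $\int F_j\dir=0$. Then $F=\sum_jF_j$, and
$$
\|F_j\|_{H^1}\leq\rho(R_j)\|F_j\|_\infty\lesssim\nep^{Cj-cj^2}.
$$
Thus $F\in H^1$. By \eqref{band} and approximation, $(P_s-P_t)f\in H^1$ for every $f\in L^1$. The same estimate shows that $u\mapsto(P_{s^2u}-P_{t^2u})f$ is bounded and continuous from $(0,\infty)$ to $H^1$. From \eqref{sub} we conclude that $(Q_s-Q_t)f\in H^1$.

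Finally, let $f\in\mathcal H$. For a.e.\ $x$, the function $u\mapsto Q_uf(x)$ extends continuously to $[0,\infty]$ and vanishes at $\infty$. This holds for functions in $C_c(G)$, by \eqref{decay}. It extends to $L^1$ because $\MP$ is of weak type $(1,1)$, by subordination and the Hopf--Dunford--Schwartz maximal theorem (see \cite{St}). Hence
$$
\MP\big(f-(Q_s-Q_t)f\big)\leq\sup_{u>0}|Q_uf-Q_{u+s}f|+\sup_{u>t}|Q_uf|\longrightarrow0
$$
a.e., as $s\to0$ and $t\to\infty$. These functions are dominated by $3\MP f\in L^1$. So $(Q_s-Q_t)f\to f$ in $\mathcal H$, and $f\in H^1$.
\end{proof}

\section{Proof of part (iii) of Theorem \ref{main}}

We no longer assume that $G$ is amenable. Take $K$ so large that $B_1$ is a \CZ set, and suppose that $\MP A\in L^1$ for every atom $A$ supported in $B_1$. We shall deduce that $G$ is amenable.

By \eqref{decay} and dominated convergence, $\|Q_tA\|_1\to0$ as $t\to\infty$ for these atoms. The functions $f\in L^1$ with $\|Q_tf\|_1\to0$ form a left-invariant linear space. It thus contains every bounded function of integral zero supported in a ball of radius $1$. Since $G$ is connected, finite chains of such balls show that it contains every bounded function with compact support and integral zero.

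Let $\varphi\in C_c(G)$ be a probability density, and let $\sigma_t=(Q_t\varphi)\,\rho$. Applying the above to the density of $\delta_x*(\varphi\rho)-\varphi\rho$, we obtain
$$
\lim_{t\to\infty}\|\delta_x*\sigma_t-\sigma_t\|=0\qquad\forall x\in G .
$$
Any weak$^*$ cluster point of $\sigma_t$ in $(L^\infty)^*$, as $t\to\infty$, is then a left-invariant mean. So $G$ is amenable. Since $\MP\leq\MH$, this proves part (iii) and completes the proof of Theorem \ref{main}. \qed

\begin{remark}
The exponent $1$ in part (i) cannot be lowered on any group of exponential growth: there is an atom $A$ with $\MH A\notin L^p$ for all $0<p<1$. For nonamenable groups this follows from part (iii), since $\MH A$ is bounded.

For amenable $G$, let $\alpha=\log m$ if $m\not\equiv1$, and otherwise let $\alpha$ be a nonzero weight of $\fg$. Take an atom $A$ with $\int A\alpha\dir\neq0$, and put $E_t=\{\alpha>\sqrt t\}$. Since $\alpha(\beta_t)$ is a real Brownian motion, $P_t\chi_{E_t}$ is a fixed Gaussian distribution function evaluated at $\alpha/\sqrt t$. Hence, for large $t$,
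$$
\Big|\int_{E_t}P_tA\dir\Big|=\Big|\int A\,P_t\chi_{E_t}\dir\Big|\gtrsim t^{-1/2}.
$$
In $E_t$ one has $|P_tA|\leq\|p_t\|_\infty/m\lesssim\exp(-ct^{1/3})$. In the unimodular case this is the heat kernel decay proved in \cite[Ch.~VIII]{VSC}. Otherwise it holds because $\|p_t\|_\infty\leq\|p_1\|_\infty$ and $m>\exp\sqrt t$ in $E_t$. It follows that
$$
\int|P_tA|^p\dir\gtrsim t^{-1/2}\exp\big(c(1-p)t^{1/3}\big)\longrightarrow\infty .
$$
\end{remark}

\end{document}
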